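\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\hS}{\widehat S}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Hom}{Hom}

\title[Few endomorphisms but large dual]
{A Short Construction of a Subgroup\\ of the Baer-Specker Group\\
with Few Endomorphisms but Large Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Baer-Specker group has a pure subgroup
whose endomorphisms are all scalar modulo maps of finite rank and whose
dual has the cardinality of the continuum. The proof does not use the
continuum hypothesis. The required homomorphisms to $\Z$, one for each
real number, are written down before the group is constructed.
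\end{abstract}

\maketitle

\section{Introduction}

Let $P=\prod_{i\in\omega}\Z e_i$ be the Baer-Specker group and
$S=\bigoplus_{i\in\omega}\Z e_i$ its subgroup of finitely supported
sequences. Between them lies the $\Z$-adic closure $D$ of $S$ in $P$,
which consists of the sequences in which each positive integer divides
almost all terms. The group $D$ is pure in $P$, and $D/S$ is divisible.
We write $G^*$ for $\Hom(G,\Z)$ and $\cc$ for $2^{\aleph_0}$.

Specker \cite{Sp} proved that $P^*\cong S$, whereas a group with a
direct summand isomorphic to $S$ has an uncountable dual. Irwin asked
whether every pure subgroup of $P$ without such a summand has its dual
isomorphic to $S$. Blass and G\"obel \cite{BG} gave a counterexample
under the continuum hypothesis CH. Their group has an uncountable dual,
and yet each of its endomorphisms is \emph{almost scalar}, that is, the
sum of multiplication by an integer and a member of the ideal $\Fin G$
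of endomorphisms of finite rank. Corner and G\"obel \cite{CG1} removed
CH; see also \cite{CG2}. Our purpose is to give a simple proof of this
result.

In \cite{BG}, the group and its homomorphisms to $\Z$ are built
together. Each new generator has to destroy an unwanted endomorphism
while allowing all earlier homomorphisms to be extended. This is done by
forming infinite sums of elements $b_n\in S$, chosen so that each
earlier homomorphism annihilates almost all of them. The choice depends
on there being only countably many homomorphisms to consider, and this
is where CH is needed.

We keep the idea of the $b_n$ but fix all the homomorphisms in advance.
Label the coordinates by the rationals, and for each real $t$ take the
sum of the coordinates with labels below $t$. Differences of basis
vectors along a monotone sequence of labels then serve as the $b_n$ for
all $t$ at once (Lemma~\ref{large}). What remains is a diagonal argument
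in a vector space, in which the dual plays no part. Chase's theorem on
automorphisms of $P$, the results on slenderness, and the lemma on
unions of subspaces used in \cite{BG} are not needed. From the theory of
abelian groups we use only the basic properties of completions.

Several ingredients have precedents. Adjoining an element while
forbidding its image is a standard device in Corner's style of realizing
endomorphism rings; it is used in \cite{BG}, as is an eigenvector
argument. Describing homomorphisms on subgroups of $D$ by $\Z$-adically
convergent sums is also standard; see for example \cite{GS}. Rational
coordinates, a homomorphism for each real point, and monotone
subsequences occur in Bergman's construction \cite{Be} of a subgroup of
$P$ whose dual is free of rank $\cc$. His group, however, has many
endomorphisms that are not almost scalar. What we offer as new is
Lemma~\ref{large} and the resulting separation of the two requirements.
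The full texts of \cite{CG1,CG2} were not available to us, so our
comparison of methods does not extend to them.

The theorem to be proved is that of \cite{BG}, in the stronger form
obtained in \cite{CG1}.

\begin{theorem}
In ZFC there exists a group $G$ such that:
\begin{enumerate}
\item[(a)] $G$ is a pure subgroup of $D$, and so of $P$, containing $S$.
\item[(b)] $\End G=\Z\oplus\Fin G$.
\item[(c)] $|G^*|=2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

\section{Preliminary Facts}

Maps are written on the right. Let $\hZ$ and $\hS$ be the $\Z$-adic
completions of $\Z$ and $S$. We recall their elementary properties; see
\cite[\S\S13, 39]{Fu}. Both are torsion-free groups of cardinality
$\cc$, complete and Hausdorff in their $\Z$-adic topologies, and
$\hZ/\Z$ is torsion-free. We identify $\hS$ with the group of sequences
in $\hZ$ that converge to $0$, so that $D=P\cap\hS$. All homomorphisms
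are $\Z$-adically continuous, and every homomorphism from $S$ to $\hS$
or to $\hZ$ extends uniquely to $\hS$. In particular $|\End\hS|=\cc$.

If $G$ is a pure subgroup of $D$ containing $S$, then $G/S$ is pure in
the divisible group $D/S$ and is therefore divisible. Since $\hS$ and
$\Z$ have no non-zero divisible subgroups, we obtain:
\begin{enumerate}
\item[$(*)$] \emph{A homomorphism from such a group $G$ to $\hS$ or to
$\Z$ is determined by its restriction to $S$. Hence every endomorphism
of $G$ is the restriction of an endomorphism of $\hS$.}
\end{enumerate}

Now list the rational numbers without repetition as
$(q_i)_{i\in\omega}$. For $t\in\R$, let $f_t:\hS\to\hZ$ be the
homomorphism with
\[
e_if_t=\begin{cases}1&\text{if }q_i<t,\\ 0&\text{otherwise,}\end{cases}
\]
and put
\[
H=\{x\in D: xf_t\in\Z\text{ for all }t\in\R\}.
\]
This group contains $S$, and it is pure in $D$ because $\hZ/\Z$ is
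torsion-free. We shall find $G$ inside $H$. The first lemma says that
there is enough room to do so.

\begin{lemma}\label{large}
If $\eta\in\End\hS$ and the set $\{e_i\eta:i\in\omega\}$ is infinite,
then $|H\eta|=\cc$.
\end{lemma}

\begin{proof}
Choose indices $i_0,i_1,\dots$ such that the elements $e_{i_n}\eta$ are
distinct. Passing to a subsequence, we may assume that the sequence of
rationals $(q_{i_n})$ is monotone. Put
\[
b_n=e_{i_{2n}}-e_{i_{2n+1}}.
\]
The $b_n$ have disjoint supports, and $b_n\eta\neq0$. For each $t$, the
sequence $(e_{i_n}f_t)$ of zeros and ones is monotone, so
$b_nf_t\neq0$ for at most one $n$.

As $\hS$ is torsion-free and Hausdorff, we can successively choose
positive integers $k_0<k_1<\cdots$ with
$k_n!\,(b_n\eta)\notin k_{n+1}!\,\hS$. For $A\subseteq\omega$ let
\[
x_A=\sum_{n\in A}k_n!\,b_n\in D.
\]
By continuity $x_Af_t=\sum_{n\in A}k_n!\,(b_nf_t)$. This sum has at most
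one non-zero term, so it is an integer. Thus $x_A\in H$. If $A\neq B$
and $n$ is the least element of their symmetric difference, then
\[
x_A\eta-x_B\eta\equiv\pm k_n!\,(b_n\eta)\not\equiv0
\pmod{k_{n+1}!\,\hS}.
\]
So the $\cc$ elements $x_A\eta$ are distinct.
\end{proof}

The second lemma is a familiar consequence of the density of $S$.

\begin{lemma}\label{rank}
Let $G$ be a pure subgroup of $D$ containing $S$, and let
$\sigma\in\End G$. If $S\sigma$ is generated by $k<\omega$ elements,
then $G\sigma$ has rank at most $k$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection of $P$ onto any finite set of coordinates.
The group $G\sigma\pi/S\sigma\pi$ is finitely generated, and it is
divisible, being an image of $G/S$. Hence it is zero, and $G\sigma\pi$
has rank at most $k$. But any $k+1$ linearly independent elements of $P$
remain independent under some such $\pi$.
\end{proof}

\section{The Theorem}

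\begin{theorem}
There is a pure subgroup $G$ of $D$ containing $S$ such that
$\End G=\Z\oplus\Fin G$ and $|G^*|=\cc$.
\end{theorem}

Such a group is a counterexample for Irwin's question. A summand
isomorphic to $S$ would give a projection of $G$ with both kernel and
image of infinite rank, and no such projection is almost scalar.

\begin{proof}[Proof of Theorem]
We work in the rational vector space $X=\Q\otimes\hS$, which contains
$\hS$ and on which $\End\hS$ acts linearly. Write
$\End\hS=\{\eta_\alpha:\alpha<\cc\}$.

Define $x_\alpha\in H$ by recursion on $\alpha<\cc$. Let $W_\alpha$ be
the smallest $\eta_\alpha$-invariant subspace of $X$ containing $S$ and
the elements $x_\beta$ and $x_\beta\eta_\beta$ for all $\beta<\alpha$.
Then $|W_\alpha|\leq|\alpha|+\aleph_0<\cc$. Call $\alpha$ \emph{active}
if there is an $x\in H$ such that
\[
x\text{ and }x\eta_\alpha\text{ are linearly independent modulo }
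W_\alpha.
\]
In that case let $x_\alpha$ be such an $x$; otherwise let $x_\alpha=0$.
Put
\[
G=H\cap\operatorname{span}_\Q\bigl(S\cup\{x_\alpha:\alpha<\cc\}\bigr).
\]

This group contains $S$ and is pure in $H$, hence in $D$. So (a) holds.
Each $f_t$ maps $G$ into $\Z$, and distinct reals $t$ give maps that
already differ on $S$. Together with $(*)$ this gives
$\cc\leq|G^*|\leq|S^*|=\cc$, which is (c).

For (b), note first that the vectors $x_\alpha$ and
$x_\alpha\eta_\alpha$, with $\alpha$ ranging over the active ordinals,
form a linearly independent family modulo the span of $S$. Indeed, a
non-trivial relation would contradict the choice of $x_\alpha$ for the
largest $\alpha$ occurring in it. So for active $\alpha$ we have
$x_\alpha\in G$ but $x_\alpha\eta_\alpha\notin G$.

Now take any endomorphism of $G$. By $(*)$ it is the restriction of some
$\eta=\eta_\alpha$, and we have just seen that $\alpha$ cannot be
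active. Let $U$ be the subspace of $X/W_\alpha$ spanned by the image of
$H$. Each vector in $U$ is a rational multiple of the image of an
element of $H$. Since $\alpha$ is not active, every non-zero vector in
$U$ is therefore an eigenvector of the map that $\eta$ induces on
$X/W_\alpha$. The eigenvalues all agree, because a sum of two
eigenvectors with different eigenvalues is non-zero and is not an
eigenvector. Thus there is a rational number $r=m/n$ with
\[
H(\eta-r)\subseteq W_\alpha.
\]
As $|W_\alpha|<\cc$, Lemma~\ref{large}, applied to $n\eta-m\in\End\hS$,
shows that the set $\{e_i(\eta-r):i\in\omega\}$ is finite. In
particular $e_i(\eta-r)=e_j(\eta-r)$ for some $i\neq j$. Then
\[
r(e_i-e_j)=(e_i-e_j)\eta\in G\subseteq P,
\]
so $r$ is an integer. Hence $\eta-r$ restricts to an endomorphism of $G$
under which $S$ has a finitely generated image. By Lemma~\ref{rank}, this
restriction belongs to $\Fin G$. We have shown that $\End G=\Z+\Fin G$,
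and the sum is direct because $G$ is torsion-free of infinite rank.
\end{proof}

\end{document}
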